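# A short proof of analytic Gelfand–Shilov smoothing for the Landau equation with hard potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** C.-J. Xu and Y. Xu proved that small smooth perturbations of the Maxwellian, for the inhomogeneous Landau equation with $\gamma\ge0$, are analytic in $x$ and of Gelfand–Shilov class $S^1_1$ in $v$ at positive times. We give a short self-contained proof. We differentiate the full density along a single vector field. No commutator with the linearized collision operator appears, and one energy inequality reduces the theorem to a quadratic recursion. The proof also extends the range of the time exponent from $\lambda>3/2$ to $\lambda\ge1/2$.

## 1. Introduction

Fix $\gamma\ge0$. The Landau equation for $F=F(t,x,v)$, $x\in\mathbb T^3$, $v\in\mathbb R^3$, is
$$
(\partial_t+v\cdot\nabla_x)F=Q(F,F),\qquad Q(G,F)=\nabla_v\cdot\big[(a*G)\nabla_vF-(a*\nabla_vG)F\big]. \tag{1}
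$$
Here $a(z)=|z|^\gamma(|z|^2\,\mathrm{Id}-z\otimes z)$, and $*$ is convolution in $v$. The Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ is a stationary solution.

All functions are real. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, and
$$
(g,h)=\sum_{|\alpha|\le2}\iint\partial_x^\alpha g\,\partial_x^\alpha h\,dv\,dx,\qquad \|g\|=(g,g)^{1/2}
$$
for the inner product and norm of $H^2_xL^2_v$. Let $\mathcal S$ be the intersection of all polynomially weighted Sobolev spaces on $\mathbb T^3\times\mathbb R^3$, that is, the Schwartz space. The creation operators $A=(A_1,A_2,A_3)$ and their adjoints are
$$
A=\tfrac v2-\nabla_v,\qquad A^*=\tfrac v2+\nabla_v,\qquad\text{so that}\qquad \nabla_v(\sqrt\mu\,g)=-\sqrt\mu\,Ag. \tag{2}
$$
As in [XX], put $\|\nabla_{\mathcal H_+}^mg\|^2=\sum_{|\beta|=m}\frac{m!}{\beta!}\|A^\beta g\|^2$. The space $\mathcal A(\mathbb T^3_x;S^1_1(\mathbb R^3_v))$ consists of the smooth $g$ such that, for some $B$ and all multi-indices,
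$$
\|v^\beta\partial_v^\nu\partial_x^\alpha g\|_{L^2_{x,v}}\le B^{|\alpha|+|\beta|+|\nu|+1}\alpha!\,\beta!\,\nu!.
$$

**Theorem.** *There are $\epsilon_0,C>0$, depending only on $\gamma$, with the following property. Let $F=\mu+\sqrt\mu f$ solve (1) for $t>0$, with*
$$
f\in C^\infty((0,\infty);\mathcal S),\qquad \sup_{t>0}\|f(t)\|\le\epsilon_0. \tag{3}
$$
*Then $f(t)\in\mathcal A(\mathbb T^3_x;S^1_1(\mathbb R^3_v))$ for every $t>0$. Moreover, with $\tilde t=\min\{t,1\}$,*
$$
\tilde t^{\,(\lambda+1)|\alpha|+\lambda m}\,\|\partial_x^\alpha\nabla_{\mathcal H_+}^mf(t)\|\le C^{|\alpha|+m+1}(|\alpha|+m)! \tag{4}
$$
*for all $\lambda\ge\frac12$, $\alpha\in\mathbb N^3$, $m\in\mathbb N$ and $t>0$.*

### Previous results

For $\lambda>3/2$, with $C$ depending also on $\lambda$, this is Theorem 1.1 of Xu and Xu [XX], which has the same hypotheses (3). For the existence and smoothness of solutions near $\mu$, see Guo [G], Chen–Desvillettes–He [CDH] and Duan–Liu–Sakamoto–Strain [DLSS].

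Morimoto and Xu [MX] proved analytic smoothing for $\gamma=0$. Cao, Li and Xu [CaLX] proved it for $\gamma\ge0$, without the decay in $v$ contained in $S^1_1$. They bound $\partial_x^\alpha\partial_v^\beta f$, $|\alpha|\ge1$, with the weight $\tilde t^{(3|\alpha|+|\beta|)/2}$ of the Kolmogorov scaling. H.-G. Li and Xu [LX] proved $S^1_1$ smoothing in the spatially homogeneous case.

Vector fields combining $\partial_x$ and $\partial_v$ with time-dependent coefficients were introduced into this subject by Chen, Li and Xu [ChLX], for the Boltzmann equation. Recently Li, Liu and Wang [LLW] obtained the Kolmogorov-type exponents for the ordinary derivatives of Boltzmann solutions, using two vector fields. They remark that similar results hold for the Landau equation.

The only earlier proof of the theorem that I know is the one in [XX]. It applies products $H_{\delta_1}^mH_{\delta_2}^n$ of two vector fields to the equation for $f$. It estimates their commutators with both parts of the linearized collision operator, using bounds on all derivatives of $a*\mu$ and $\sqrt\mu$. It then closes an induction over the pairs $(m,n)$. The basic estimates for the collision operator are quoted from [G, LX].

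### What is new

1. **We differentiate $F$ instead of $f$.** The operator $Q$ obeys an exact Leibniz rule, so the commutators with the linearized operator never arise. No bounds on higher derivatives of $a*\mu$ are needed.
2. **We use one vector field at a time.** We choose it to vanish at a time $t_0>0$ and to point in any prescribed direction at time $t$. Mixed derivatives follow by polarization. The induction has one index, and no limit $t\to0$ has to be justified.
3. **The conclusion is stronger.** We obtain (4) down to $\lambda=1/2$, with $C$ independent of $\lambda$.

No result on the Landau equation is quoted in the proof. Besides calculus, it uses only Sobolev embedding, Gronwall's lemma and the Hermite basis. Below, $C$ denotes constants that depend only on $\gamma$.

## 2. Two estimates for the collision operator

Put $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$. It maps $\mathcal S\times\mathcal S$ to $\mathcal S$. By (2),
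$$
\Gamma(g,h)=A\cdot\big[(a*G)Ah+(a*\nabla_vG)h\big],\qquad G=\sqrt\mu\,g. \tag{5}
$$
For a vector $X\in\mathbb R^3$ and a function $h$, define the Hilbert norms
$$
|X|_v^2=\langle v\rangle^\gamma\big(|X|^2+|v\times X|^2\big),\qquad
|h|_D^2=\int\big(|\nabla_vh|_v^2+\langle v\rangle^{\gamma+2}h^2\big)\,dv,
$$
and put $\|h\|_D^2=\sum_{|\alpha|\le2}\int|\partial_x^\alpha h|_D^2\,dx$. We have $|X|\le|X|_v$. Since $v\times v=0$, the parallelogram law gives
$$
\int\big(|Ah|_v^2+|A^*h|_v^2\big)\,dv\le2|h|_D^2. \tag{6}
$$

Estimates of the following form are known [G, LX, CaLX]. We include a short proof.

**Lemma 1.** *There are $c_0,C_0>0$, depending only on $\gamma$, such that for $g,h,\phi\in\mathcal S$,*
$$
|(\Gamma(g,h),\phi)|\le C_0\|g\|\,\|h\|_D\|\phi\|_D, \tag{7}
$$
$$
(\Gamma(\sqrt\mu,h),h)\le-2c_0\|h\|_D^2+C_0\|h\|^2. \tag{8}
$$

*Proof.* Both estimates rest on the identity $a(z)X\cdot Y=|z|^\gamma(z\times X)\cdot(z\times Y)$.

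*Proof of (7).* We have $a*\nabla_vG=b*G$, where $b(z)=\operatorname{div}a(z)=-2|z|^\gamma z$. From $|v-w|\le\langle v\rangle\langle w\rangle$ and $|(v-w)\times X|\le|v\times X|+|w||X|$ we get
$$
|a(v-w)X\cdot Y|\le\langle w\rangle^{\gamma+2}|X|_v|Y|_v,\qquad
|b(v-w)\cdot Y|\le2\langle w\rangle^{\gamma+1}\langle v\rangle^{\frac\gamma2+1}|Y|_v.
$$
Also $\int\langle w\rangle^{\gamma+2}|G(w)|\,dw\le C|g|_{L^2_v}$ by Cauchy–Schwarz. Multiply (5) by $\phi$, integrate by parts and use (6). At each $x$,
$$
\Big|\int\Gamma(g,h)\phi\,dv\Big|
\le C|g|_{L^2_v}\int\big(|Ah|_v+\langle v\rangle^{\frac\gamma2+1}|h|\big)|A^*\phi|_v\,dv
\le C|g|_{L^2_v}|h|_D|\phi|_D.
$$
Leibniz's rule in $x$ now gives
$$
|(\Gamma(g,h),\phi)|\le C\|\phi\|_D\sum_{|\alpha|+|\alpha'|\le2}\Big\|\,|\partial_x^\alpha g|_{L^2_v}\,|\partial_x^{\alpha'}h|_D\Big\|_{L^2_x}.
$$
Each term of the sum is at most $C\|g\|\|h\|_D$, by the Sobolev embeddings for Hilbert-valued functions on $\mathbb T^3$. Indeed, if $\alpha=0$ or $\alpha'=0$, use $H^2\subset L^\infty$. Otherwise $|\alpha|=|\alpha'|=1$, and we use $H^1\subset L^4$ on both factors.

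*Proof of (8).* Let $\bar a=a*\mu$. Since $a(v-w)w=a(v-w)v$, we have $a*\nabla_v\mu=-\bar av$. As $Ah-vh=-A^*h$, formula (5) gives
$$
\int\Gamma(\sqrt\mu,h)h\,dv=-\int\bar a\,A^*h\cdot A^*h\,dv.
$$
To bound $\bar a(v)$ from below, let $E=\{w:|v-w|\le\langle v\rangle/3\}$. On $E$ we have $\langle w\rangle\ge\langle v\rangle-|v-w|\ge2|v-w|$. Since $\mu$ is the standard Gaussian density,
$$
\int_{\mathbb R^3}|(v-w)\times X|^2\mu(w)\,dw=|v\times X|^2+2|X|^2,
$$
$$
\int_E|(v-w)\times X|^2\mu(w)\,dw\le\frac{|X|^2}4\int\langle w\rangle^2\mu(w)\,dw=|X|^2.
$$
Outside $E$ we have $|v-w|^\gamma\ge3^{-\gamma}\langle v\rangle^\gamma$. Integrating only over the complement of $E$, we conclude that $\bar a(v)X\cdot X\ge3^{-\gamma}|X|_v^2$.

Finally, expand $|A^*h|_v^2$ and integrate the cross term $\langle v\rangle^\gamma h\,v\cdot\nabla_vh$ by parts. Since $\operatorname{div}(\langle v\rangle^\gamma v)\le(\gamma+3)\langle v\rangle^\gamma$,
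$$
\int|A^*h|_v^2\,dv\ge\int\Big[|\nabla_vh|_v^2+\langle v\rangle^\gamma\Big(\frac{|v|^2}4-\frac{\gamma+3}2\Big)h^2\Big]dv\ge\frac18|h|_D^2-C|h|_{L^2_v}^2.
$$
The operator $\Gamma(\sqrt\mu,\cdot)$ commutes with $\partial_x^\alpha$. Apply these bounds to each $\partial_x^\alpha h$, $|\alpha|\le2$, and integrate in $x$. ∎

Fix $\epsilon_0=\min\{1,c_0/C_0\}$. For a solution satisfying (3), set
$$
u=\mu^{-1/2}F=\sqrt\mu+f.
$$
Then $u\in C^\infty((0,\infty);\mathcal S)$ and $\|u\|\le C$, because the torus has finite measure. Adding (8) to (7) with $g=f$ and $\phi=h$, we obtain, at every positive time,
$$
(\Gamma(u,h),h)\le-c_0\|h\|_D^2+C_0\|h\|^2\qquad(h\in\mathcal S). \tag{9}
$$

## 3. Derivatives in one direction

**Proposition 2.** *There is $M\ge1$, depending only on $\gamma$, with the following property. For every solution satisfying (3), every $t>0$, all $\xi,\eta\in\mathbb R^3$ with $|\xi|,|\eta|\le1$, and all $k\ge1$,*
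$$
\big\|(\tau^{3/2}\xi\cdot\nabla_x-\tau^{1/2}\eta\cdot A)^ku(t)\big\|\le M^kk!,\qquad\text{where }\tau=\tilde t/2.
$$

*Proof.* Put $t_0=t-\tau>0$ and let the time variable $s$ range over $I=[t_0,t]$. By (3), all the norms below are finite and all integrations by parts are justified.

**Step 1: the vector field.** Consider the cubic curve
$$
p(s)=\tau^{3/2}\big[(3\theta^2-2\theta^3)\xi+(\theta^3-\theta^2)\eta\big],\qquad\theta=\frac{s-t_0}\tau.
$$
It satisfies $|p''|\le10\,\tau^{-1/2}$ on $I$, and
$$
p(t_0)=p'(t_0)=0,\qquad p(t)=\tau^{3/2}\xi,\qquad p'(t)=\tau^{1/2}\eta,\qquad\|p''\|_{L^2(I)}\le10. \tag{10}
$$
Define
$$
T=\partial_s+v\cdot\nabla_x,\qquad Z=p(s)\cdot\nabla_x+p'(s)\cdot\nabla_v,\qquad u_k=\frac1{k!}\,\mu^{-1/2}Z^kF.
$$
By (2), $u_k=\frac1{k!}(p\cdot\nabla_x-p'\cdot A)^ku$. So we must prove $\|u_k(t)\|\le M^k$. Note that $u_0=u$, and that $u_k(t_0)=0$ for $k\ge1$.

Direct computation gives $TZ-ZT=p''\cdot\nabla_v$. This operator commutes with $Z$, so
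$$
TZ^k=Z^kT+k\,(p''\cdot\nabla_v)Z^{k-1}.
$$
Moreover, $Z$ obeys the product rule and commutes with $\nabla_v$ and with convolution by $a$. Hence $ZQ(G,F)=Q(ZG,F)+Q(G,ZF)$. Applying $\mu^{-1/2}Z^k/k!$ to (1), we obtain $Tu=\Gamma(u,u)$ and
$$
Tu_k=\sum_{j=0}^k\Gamma(u_j,u_{k-j})-p''\cdot Au_{k-1}\qquad(k\ge1). \tag{11}
$$

**Step 2: the energy inequality.** Let
$$
N_k=\sup_I\|u_k\|+\Big(\int_I\|u_k\|_D^2\,ds\Big)^{1/2}.
$$
By periodicity in $x$, we have $(Tu_k,u_k)=\frac12\frac d{ds}\|u_k\|^2$.

For $k=0$, (9) gives $\frac12\frac d{ds}\|u\|^2+c_0\|u\|_D^2\le C_0\|u\|^2$. Since $\|u\|\le C$ and $\tau\le1$, it follows that $N_0\le C$.

For $k\ge1$, take the inner product of (11) with $u_k$. Use (9) for the term $j=0$ and (7) for the terms $1\le j\le k$. For the last term, (6) gives
$$
|(p''\cdot Au_{k-1},u_k)|=|(u_{k-1},p''\cdot A^*u_k)|\le\sqrt2\,|p''|\,\|u_{k-1}\|\,\|u_k\|_D.
$$
The result is
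$$
\frac12\frac d{ds}\|u_k\|^2+c_0\|u_k\|_D^2\le C_0\|u_k\|^2+C\big(\|u_k\|\|u\|_D+R_k\big)\|u_k\|_D,
$$
where
$$
R_k=|p''|\,\|u_{k-1}\|+\sum_{j=1}^{k-1}\|u_j\|\,\|u_{k-j}\|_D.
$$
By Young's inequality,
$$
\frac d{ds}\|u_k\|^2+c_0\|u_k\|_D^2\le C\big(1+\|u\|_D^2\big)\|u_k\|^2+CR_k^2.
$$
We have $u_k(t_0)=0$ and $\int_I(1+\|u\|_D^2)\,ds\le1+N_0^2\le C$. Gronwall's lemma therefore gives $N_k\le C\|R_k\|_{L^2(I)}$. Together with (10), this yields a constant $K\ge1$, depending only on $\gamma$, such that
$$
N_0\le K,\qquad N_k\le K\Big(N_{k-1}+\sum_{j=1}^{k-1}N_jN_{k-j}\Big)\quad(k\ge1). \tag{12}
$$

**Step 3: the recursion.** Put $M=8K^3$ and $S_n=\sum_{k=1}^nM^{-k}N_k$, with $S_0=0$. Multiplying (12) by $M^{-k}$ and summing over $1\le k\le n$ gives
$$
S_n\le\frac KM(K+S_{n-1})+KS_{n-1}^2.
$$
If $S_{n-1}\le\frac1{2K}$, then each of the two terms on the right is at most $\frac1{4K}$. By induction, $S_n\le\frac1{2K}$ for all $n$. In particular, $\|u_k(t)\|\le N_k\le M^k$ for $k\ge1$. ∎

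*Origin of the argument.* The functions $Z^kF/k!$ are the Taylor coefficients in $\zeta$ of $F(s,x+\zeta p(s),v+\zeta p'(s))$. This is the solution seen from an accelerated frame, and it solves (1) with the extra term $\zeta p''\cdot\nabla_v$. The proof is thus an a priori version of Angenent's parameter trick [A], closed by Cauchy's method of majorants. Fields of the form $Z$ come from [ChLX], and the Leibniz rule is also used in [XX]. Curves with prescribed end positions and velocities are a familiar tool for Kolmogorov equations; see [NZ, DMNZ].

## 4. Proof of the theorem

**Mixed derivatives.** Commuting operators $L_1,\dots,L_k$ satisfy the polarization identity
$$
L_1\cdots L_k=\frac1{2^kk!}\sum_{\sigma\in\{\pm1\}^k}\sigma_1\cdots\sigma_k\,(\sigma_1L_1+\dots+\sigma_kL_k)^k.
$$
Indeed, after expanding the power, only the terms in which every index occurs exactly once survive the sum over $\sigma$.

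Choose each $L_i$ among the commuting operators $\tau^{3/2}\partial_{x_j}$ and $\tau^{1/2}A_j$, $j=1,2,3$. Then $\frac1k\sum_i\sigma_iL_i$ has the form treated in Proposition 2. Hence
$$
\|L_1\cdots L_ku(t)\|\le k^kM^k\le(eM)^kk!.
$$
The same bound holds with $\sqrt\mu$ in place of $u$, because $F=\mu$ is itself a solution satisfying (3). Subtracting, we get
$$
\tau^{(3|\alpha|+|\beta|)/2}\,\|\partial_x^\alpha A^\beta f(t)\|\le2(eM)^kk!,\qquad k=|\alpha|+|\beta|. \tag{13}
$$
By (3), this also holds for $k=0$.

Now use $\tilde t=2\tau$ and $\sum_{|\beta|=m}m!/\beta!=3^m$. Since $2^{(3|\alpha|+m)/2}3^{m/2}\le3^{|\alpha|+m}$, estimate (13) gives (4) for $\lambda=\frac12$, with $C=3eM$. As $\tilde t\le1$, estimate (4) follows for all $\lambda\ge\frac12$.

**The Gelfand–Shilov class.** The Hermite functions $\psi_n=A^n\sqrt\mu/\sqrt{n!}$, $n\in\mathbb N^3$, form an orthonormal basis of $L^2(\mathbb R^3)$. With $e_j$ the unit vectors, they satisfy
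$$
A_j\psi_n=\sqrt{n_j+1}\,\psi_{n+e_j},\qquad A_j^*\psi_n=\sqrt{n_j}\,\psi_{n-e_j}.
$$
Let $\kappa\in\mathbb N^3$. Let $W$ be a product, in any order, of $\kappa_j$ factors from $\{A_j,A_j^*\}$ for each $j$. Then $W\psi_n=c_n\psi_{n+d}$, where $d\in\mathbb Z^3$ does not depend on $n$, and $c_n=0$ if $n+d\notin\mathbb N^3$. Also $0\le c_n\le\sqrt{(n+\kappa)!/n!}$, with equality on the right when $W=A^\kappa$. By Parseval's identity, $\|Wg\|\le\|A^\kappa g\|$ for $g\in\mathcal S$.

Since $v_j=A_j+A_j^*$ and $\partial_{v_j}=\frac12(A_j^*-A_j)$, it follows that
$$
\|v^\beta\partial_v^\nu g\|\le2^{|\beta|}\|A^{\beta+\nu}g\|.
$$
Take $g=\partial_x^\alpha f(t)$ and apply (13). With $k=|\alpha|+|\beta|+|\nu|$, and using $k!\le9^k\alpha!\,\beta!\,\nu!$, we obtain
$$
\|v^\beta\partial_v^\nu\partial_x^\alpha f(t)\|\le2\,(18eM)^k\,\tau^{-(3|\alpha|+|\beta|+|\nu|)/2}\,\alpha!\,\beta!\,\nu!.
$$
Thus $f(t)\in\mathcal A(\mathbb T^3_x;S^1_1(\mathbb R^3_v))$ for every $t>0$. ∎

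## References

[A] S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[CaLX] H. Cao, W.-X. Li, C.-J. Xu, *Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials*, arXiv:2205.02992.

[CDH] Y. Chen, L. Desvillettes, L. He, *Smoothing effects for classical solutions of the full Landau equation*, Arch. Ration. Mech. Anal. 193 (2009), 21–55.

[ChLX] J.-L. Chen, W.-X. Li, C.-J. Xu, *Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials*, arXiv:2305.02861.

[DLSS] R. Duan, S. Liu, S. Sakamoto, R. M. Strain, *Global mild solutions of the Landau and non-cutoff Boltzmann equations*, Comm. Pure Appl. Math. 74 (2021), 932–1020.

[DMNZ] H. Dietert, C. Mouhot, L. Niebel, R. Zacher, *Critical trajectories in kinetic geometry*, arXiv:2508.14868.

[G] Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002), 391–434.

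[LLW] W.-X. Li, L. Liu, H. Wang, *On the radius of analyticity and Gevrey regularity for the Boltzmann equation*, arXiv:2601.13560.

[LX] H.-G. Li, C.-J. Xu, *Analytic Gelfand–Shilov smoothing effect of the spatially homogeneous Landau equation with hard potentials*, Discrete Contin. Dyn. Syst. Ser. B 29 (2024), 1815–1840; arXiv:2205.10482.

[MX] Y. Morimoto, C.-J. Xu, *Analytic smoothing effect for the nonlinear Landau equation of Maxwellian molecules*, arXiv:1910.13600.

[NZ] L. Niebel, R. Zacher, *On a kinetic Poincaré inequality and beyond*, arXiv:2212.03199.

[XX] C.-J. Xu, Y. Xu, *The analytic Gelfand–Shilov smoothing effect of the Landau equation with hard potential*, arXiv:2311.01855.
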